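# On the Value of Controller Memory for Coherence in Regular Large-Scale Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much controller memory can improve the coherence of consensus networks and vehicular formations on toric lattices, when feedback is linear, local, spatially invariant and based on relative measurements. Tegling, Mitra, Sandberg and Bamieh showed that a fixed controller with one local state cannot improve the variance scaling of static feedback. They conjectured that the unfavorable scaling persists with any finite number of states. We prove this conjecture without symmetry or decoupling assumptions. We then let the controller depend on the network size $N$, under a uniform gain bound, and find the order of the optimal variance for every number $m$ of states, every lattice dimension, and integrator agents of every order. In this problem memory does help. For consensus, the optimum is of order $N^{1/(2m+1)}$ on a ring and of the order of the $(m+1)$-fold iterated logarithm of $N$ in two dimensions. For a ring of vehicles, one state lowers the order from $N^3$ to $N^2$, and no amount of memory does better.

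## I. Introduction

A large network of agents that measure only their differences from nearby agents has difficulty rejecting disturbances of long spatial wavelength. The resulting loss of *coherence* is measured by the variance of an agent's deviation from the network average. Bamieh, Jovanović, Mitra and Patterson [2] determined how this variance grows on toric lattices under static feedback. On a ring of $N$ agents it is of order $N$ for consensus and $N^3$ for vehicular formations, and no choice of static gains with bounded control effort does better.

It is natural to ask whether internal controller states can change these orders. Tegling, Mitra, Sandberg and Bamieh [1, Thm. 3.1] gave a negative answer for fixed relative-feedback controllers with one state per site and coordinate, under symmetry and decoupling assumptions. They conjectured that the unfavorable scaling remains for any finite number of states [1, Sec. VIII-C]. Jensen and Bamieh [3] restated the question as open, and showed that a convex approach based on banded closed loops can be infeasible under relative feedback.

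Several neighboring questions are better understood. Obstructions to platoon control with local measurements are known in other formulations [4], [5], while absolute measurements allow bounded variance [1], [6]. Conventional high-order consensus loses stability in large networks [7], which serial consensus avoids [8]. Memory tuned to the network is also a known way to accelerate convergence [9], [10]. In that setting one memory tap already gives the best worst-case rate [11], and the noise amplification of momentum methods on tori has been computed [12]. To our knowledge, neither the conjecture nor the best coherence attainable with a given number of states has been settled.

We settle both. A fixed controller of any finite order is subject to the static scaling. If the controller may be chosen for the network at hand, still with bounded gains, the optimal scaling is better, and we find it up to constant factors. Both statements follow from one sharp bound, which involves only the controller's poles at spatial frequency zero. The bound needs stability only at the given network size. It therefore also covers designs that are inadmissible in the sense of [1].

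Sections II and III state the problem and the main result. Section IV reduces it to a scalar integral. Section V derives the constraints that stability places on the closed-loop poles, and Section VI turns these into performance bounds and gives matching designs. Sections VII and VIII contain an example and a discussion. Technical proofs are in the appendix.

### A. Preliminaries and notation

The network is the torus $\mathbb Z_L^d$, with $N=L^d$ sites. A convolution operator $A$ with matrix array $\{A_k\}$ has the symbol $\hat A(\theta)=\sum_kA_ke^{-jk\cdot\theta}$, where $j=\sqrt{-1}$. We also evaluate symbols at complex $\theta$. The set of nonzero spatial frequencies is
$$\Theta_L=\big(\tfrac{2\pi}{L}\mathbb Z^d\cap(-\pi,\pi]^d\big)\setminus\{0\}.$$

For sites and frequencies, $|\cdot|$ is the maximum norm. We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\|H\|_2^2=\frac1{2\pi}\int\operatorname{tr}(H^*H)(j\omega)\,d\omega$. The $i$-fold iterates of $\log$ and $\exp$ are $\log^{(i)}$ and $\exp^{(i)}$.

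The notation $a\lesssim b$ means $a\le Cb$ for all $L\ge\bar L$, and $a\sim b$ means $a\lesssim b\lesssim a$. Unless stated otherwise, $\bar L$ and all constants depend only on the parameters $d,n,d_x,m,q,\beta$ introduced below. In particular, they are **uniform over controllers**. We assume $L\geq\bar L$ throughout.

## II. Problem Setup

### A. Consensus and vehicular formations

Each site carries an integrator of order $n\ge1$,
$$x_k^{(n)}=u_k+w_k,\qquad x_k\in\mathbb R^{d_x},\tag{1}$$
where the $w_k$ are independent white noises of unit intensity. Consensus corresponds to $n=1$ and vehicular formations to $n=2$.

Let $\psi=(x,\dot x,\dots,x^{(n-1)})$. A controller with states $z_k\in\mathbb R^m$ has the form
$$\begin{bmatrix}\dot z\\u\end{bmatrix}=K\begin{bmatrix}z\\\psi\end{bmatrix},\qquad K=\begin{bmatrix}A&B\\E&F\end{bmatrix}.\tag{2}$$
Static feedback is the case $m=0$. The dynamic controllers of [1] have $m=d_x$ and $E=I$.

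### B. Structural assumptions

**Assumption 1 (Spatial invariance and locality).** $K$ is a convolution operator with a real array, and $K_k=0$ for $|k|>q$. The integer $q\ge n/2$ does not depend on $L$.

**Assumption 2 (Relative measurements).** $\sum_kB_k=0$ and $\sum_kF_k=0$.

**Assumption 3 (Bounded gains).** $\sum_k\|K_k\|\le\beta$, where $\beta>0$ does not depend on $L$.

The condition $q\ge n/2$ is used only in our designs. For $n\le2$ it allows nearest-neighbor feedback. Every fixed local controller satisfies Assumption 3 for some $\beta$.

Let $\mathcal A$ be the closed-loop state operator of (1)–(2). Its symbol is a square matrix of size $\nu=m+nd_x$, and $\sum_k\|\mathcal A_k\|\le1+\beta$.

**Definition 1.** A controller is *stabilizing at size $L$* if $\hat{\mathcal A}(\theta)$ is Hurwitz for all $\theta\in\Theta_L$. It is *admissible* if this holds for all $\theta\in[-\pi,\pi]^d\setminus\{0\}$, which is the criterion used in [1].

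## III. Performance Measure and Main Result

Following [1], [2], we measure performance by the per-site variance
$$V_N=\lim_{t\to\infty}\mathbb E\Big\|x_k(t)-\frac1N\sum_lx_l(t)\Big\|^2 .$$
Let $V_N^\star(m)$ be the infimum of $V_N$ over all controllers with $m$ states per site that satisfy Assumptions 1–3 and are stabilizing at size $L$. Let $V_N^\star(\infty)=\inf_mV_N^\star(m)$.

### A. Performance scalings with fixed and tuned feedback

Put $r=2n-d$, and define the functions $\Phi_m(L)$ by the following table.

| $r$ | Consensus | Vehicles | $\Phi_0$ | $\Phi_m$, $1\le m<\infty$ | $\Phi_\infty$ |
|---|---|---|---|---|---|
| $\ge3$ | | $d=1$ | $L^r$ | $L^{r-1}$ | $L^{r-1}$ |
| $2$ | | $d=2$ | $L^2$ | $L\sqrt{\log^{(m)}L}$ | $L$ |
| $1$ | $d=1$ | $d=3$ | $L$ | $L^{1/(2m+1)}$ | $\log L$ |
| $0$ | $d=2$ | $d=4$ | $\log L$ | $\log^{(m+1)}L$ | $1$ |
| $<0$ | $d\ge3$ | $d\ge5$ | $1$ | $1$ | $1$ |

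**Theorem 3.1 (Optimal performance scalings).** *Under Assumptions 1–3, the following hold.*

1. ***Fixed controllers.*** *For every controller of finite order whose array does not depend on $L$, there is a constant $c>0$, depending on the controller, such that*
$$V_N\ge c\,\Phi_0(L)$$
*at all large sizes at which it is stabilizing. A fixed static controller attains this order.*

2. ***Tuned controllers of given order.*** *For every finite $m$, $V_N^\star(m)\gtrsim\Phi_m(L)$. If $d_x=1$, then*
$$V_N^\star(m)\sim\Phi_m(L).$$

3. ***Unlimited memory.*** *With constants that do not involve $m$,*
$$V_N^\star(\infty)\sim\Phi_\infty(L).$$

*All upper bounds are attained by admissible, reflection-symmetric controllers whose steady-state control effort $\mathbb E\|u_k\|^2$ is bounded uniformly in $L$.*

The column $\Phi_0$ contains the relative-feedback scalings of [1], [2]. Part 1 thus proves the conjecture of [1]. Parts 2 and 3 show exactly how far those scalings can be improved when the network size is known.

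*Remark 1.* Under the coordinate decoupling assumed in [1], a formation consists of $d_x$ copies of the scalar problem. Part 2 then gives the optimal order with $m$ states per coordinate. We do not revisit absolute velocity feedback, for which [1] already obtains bounded variance.

## IV. The $\mathcal H_2$-Norm Density and Asymptotic Scalings

### A. Evaluation in the spatial frequency domain

Let $H(s,\theta)$ be the transfer matrix from $w$ to $x$ at spatial frequency $\theta$. By Parseval's identity,
$$V_N=\frac1N\sum_{\theta\in\Theta_L}\hat p(\theta),\qquad\hat p(\theta)=\|H(\cdot,\theta)\|_2^2.\tag{3}$$
The function $\hat p$ is the $\mathcal H_2$-norm density of [1].

By Assumption 2, $\hat{\mathcal A}(0)$ is block triangular. Its eigenvalues are those of $\hat A(0)$ together with $nd_x$ zeros, and
$$H(s,0)=s^{-n}I.\tag{4}$$

### B. Reduction to the controller poles

Let $\mu_1,\dots,\mu_m\ge0$ be the moduli of the eigenvalues of $\hat A(0)$. For $s>0$, define
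$$\kappa(s)=1+\sum_{i=1}^m\frac{\mu_i}{s^2+\mu_i^2},\qquad S_L(\mu)=\int_{1/L}^1\frac{ds}{s^{r+1}\kappa(s)}.\tag{5}$$

**Theorem 4.1.**

*(a) Every controller that satisfies Assumptions 1–3 and is stabilizing at size $L$ has $V_N\gtrsim S_L(\mu)$.*

*(b) Let $d_x=1$ and $\mu\in(0,\beta/2]^m$. There is an admissible, reflection-symmetric controller satisfying Assumptions 1–3, with $A=-\operatorname{diag}(\mu)$, for which $V_N\lesssim S_L(\mu)$ and $\mathbb E\|u_k\|^2\lesssim1$. Its other blocks do not depend on $L$ or $\mu$.*

The proof is given in Section VI. We will use the elementary bounds
$$1\le\kappa(s)\le1+\frac m{2s},\qquad t^{-2}\kappa(s)\le\kappa(ts)\le\kappa(s)\quad(t\ge1).\tag{6}$$
Suppose $s$ runs through a geometric progression of ratio 2, with first term $\sim1/L$ and last term $\sim1$. Then (6) gives
$$\sum_s\frac{s^{-r}}{\kappa(s)}\sim S_L(\mu).\tag{7}$$

### C. Optimal pole placement

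Theorem 4.1 leaves an optimization over $m$ numbers.

**Lemma 4.2.** *For finite $m$, $\inf_{\mu\in[0,\infty)^m}S_L(\mu)\sim\Phi_m(L)$. For $m\ge1$, this order is attained by*
$$
\begin{aligned}
r=0:&\quad\mu_i=1/\log^{(m+1-i)}L,\\
r=1:&\quad\mu_i=L^{-2i/(2m+1)},\\
r=2:&\quad\mu_i=L^{-1}\log^{(i)}L\ \ (i<m),\qquad\mu_m=L^{-1}\sqrt{\log^{(m)}L},
\end{aligned}
$$
*and by $\mu_i=1/L$ for all other $r$.*

*Proof.* See Appendix A. ∎

## V. Constraints Imposed by Stability

In this section we fix a controller that satisfies Assumptions 1–3 and is stabilizing at size $L$. Write
$$\chi(s,\theta)=\det\big(sI-\hat{\mathcal A}(\theta)\big)=\prod_{i=1}^\nu\big(s-\lambda_i(\theta)\big).$$
This is a trigonometric polynomial of degree at most $D=\nu q$ in each coordinate of $\theta$.

### A. A zero-free region

Stability on the grid $\Theta_L$ controls the poles at all nearby complex frequencies.

**Lemma 5.1.** *There is a constant $C_1\ge1$ such that, for $\theta\in\mathbb C^d$ with $|\operatorname{Im}\theta|\le1$,*
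$$\max_i\operatorname{Re}\lambda_i(\theta)\le C_1\big(L^{-1}+|\operatorname{Im}\theta|\big).$$

*Proof.* See Appendix B. ∎

This yields a perturbation estimate that remains uniform when poles coalesce. It is similar in spirit to Bronshtein's theorem on the roots of hyperbolic polynomials [13].

**Lemma 5.2.** *Let $4C_1/L\le\rho\le1$, and let $\theta\in\mathbb C^d$ satisfy $|\theta|\le\rho/(2C_1)$. Then*
$$0<|\chi(\rho,\theta)|\lesssim|\chi(\rho,0)|.\tag{8}$$
*Moreover, for complex $\zeta$ with $|\zeta|\le\rho$,*
$$|\chi(\zeta,\theta)-\chi(\zeta,0)|\lesssim\frac{|\theta|}{\rho}\prod_{i=1}^\nu\big(\rho+|\lambda_i(0)|\big).\tag{9}$$

*Proof.* See Appendix C. ∎

### B. A bound on the available damping

The next lemma explains the role of $\kappa$: it bounds the damping that the closed loop can provide at temporal frequency $s$.

**Lemma 5.3.** *There is a constant $c_1\in(0,1/(2C_1)]$ such that, if $4C_1/L\le s<1$, $\theta\in\Theta_L$ and $|\theta|\le c_1s$, then*
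$$\sum_{i=1}^\nu\frac{|\operatorname{Re}\lambda_i(\theta)|}{|s-\lambda_i(\theta)|^2}\lesssim\kappa(s).\tag{10}$$

*Proof.* Let $a$ be the largest element of $\{0,\mu_1,\dots,\mu_m\}$ not exceeding $s$. Let $b$ be the smallest element of $\{1,\mu_1,\dots,\mu_m\}$ exceeding $s$. Then
$$\kappa(s)\ge\max\Big\{\frac a{2s^2},\frac1{2b}\Big\}.\tag{11}$$
Stability gives $|s-\lambda_i(\theta)|^2\ge s^2+|\lambda_i(\theta)|^2$, so each term in (10) is at most $1/(2s)$. This proves the claim if $b\le4s$.

Suppose $b>4s$, and set $\rho=b/2$. Every $\lambda_i(0)$ has modulus at most $a\le\rho/2$ or at least $2\rho$. Hence
$$|\chi(\zeta,0)|\ge3^{-\nu}\prod_i\big(\rho+|\lambda_i(0)|\big)\qquad\text{for }|\zeta|=\rho.$$
By (9), we can fix $c_1$ so that $\chi(\cdot,\vartheta)$ has no zero on this circle for any complex $\vartheta$ with $|\vartheta|\le c_1\rho$. The sum of the enclosed zeros,
$$T(\vartheta)=\frac1{2\pi j}\oint_{|\zeta|=\rho}\zeta\,\frac{\partial_\zeta\chi(\zeta,\vartheta)}{\chi(\zeta,\vartheta)}\,d\zeta,$$
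is therefore holomorphic on that polydisc. It satisfies $|T|\le\nu\rho$ and $|T(0)|\le\nu a$.

The function $T(\vartheta)+T(-\vartheta)-2T(0)$ is bounded by $4\nu\rho$ and vanishes to second order at the origin. Schwarz's lemma on the complex line through $\theta$ gives
$$|T(\theta)+T(-\theta)|\le2\nu a+4\nu\rho\Big(\frac{|\theta|}{c_1\rho}\Big)^2\le2\nu a+\frac{4\nu s^2}\rho.$$
All poles at $\theta$ and at $-\theta$ have negative real parts, so their real parts cannot cancel. Thus
$$\sum_{|\lambda_i(\theta)|<\rho}|\operatorname{Re}\lambda_i(\theta)|\le2\nu a+\frac{4\nu s^2}\rho.$$
These poles contribute at most $2\nu a/s^2+4\nu/\rho$ to (10). Each remaining pole contributes at most $1/\rho$. The claim now follows from (11). ∎

## VI. Performance Scalings with Dynamic Feedback

### A. Lower bound for a given controller order

We need two further facts. The first is a standard point-evaluation bound for rational functions. The second shows that the numerator of $H$ cannot be small throughout a block of spatial frequencies.

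**Lemma 6.1.** *Let $h$ be a strictly proper scalar function with denominator $\prod_{i=1}^\nu(s-\lambda_i)$, where $\operatorname{Re}\lambda_i<0$. For $s>0$,*
$$|h(s)|^2\le\|h\|_2^2\sum_{i=1}^\nu\frac{2|\operatorname{Re}\lambda_i|}{|s-\lambda_i|^2}.$$

*Proof.* The Takenaka–Malmquist functions
$$\frac{\sqrt{2|\operatorname{Re}\lambda_i|}}{s-\lambda_i}\prod_{l<i}\frac{s+\bar\lambda_l}{s-\lambda_l},\qquad i=1,\dots,\nu,$$
form an orthonormal basis for the space of such $h$ [14]. Each factor in the product has modulus at most one for $s>0$. Expand $h$ in this basis and apply the Cauchy–Schwarz inequality. ∎

**Lemma 6.2.** *For an integer $R$ with $2D+1\le R\le L/4$, let $Q_R=\frac{2\pi}L\{R,\dots,2R-1\}^d$. Every trigonometric polynomial $\tau$ of degree at most $D$ in each variable satisfies*
$$\sum_{\theta\in Q_R}|\tau(\theta)|^2\gtrsim R^d|\tau(0)|^2.$$

*Proof.* See Appendix D. ∎

*Proof of Theorem 4.1(a).* The function $\alpha=\chi H_{11}$ is an entry of the adjugate of $sI-\hat{\mathcal A}(\theta)$. It has degree less than $\nu$ in $s$, and trigonometric degree at most $D$ in each coordinate of $\theta$. By (4), $\alpha(s,0)=s^{-n}\chi(s,0)$.

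Take $R=2^i(2D+1)$ and $s=4\pi R/(c_1L)$, for those integers $i\ge0$ with $s<1$. Then $s\ge4C_1/L$, $R\le L/4$, and $|\theta|\le c_1s$ on $Q_R\subset\Theta_L$. Lemmas 6.1 and 5.3, together with (8), give
$$\hat p(\theta)\ge\|H_{11}(\cdot,\theta)\|_2^2\gtrsim\frac{|\alpha(s,\theta)|^2}{|\chi(s,0)|^2\,\kappa(s)},\qquad\theta\in Q_R.$$
By Lemma 6.2,
$$\frac1N\sum_{\theta\in Q_R}\hat p(\theta)\gtrsim\Big(\frac RL\Big)^d\frac{s^{-2n}}{\kappa(s)}\sim\frac{s^{-r}}{\kappa(s)}.$$
The sets $Q_R$ are disjoint. Summing over $R$ and using (3) and (7) completes the proof. ∎

### B. A matching design with bounded control effort

Let $d_x=1$. Let $\Lambda$ be the nearest-neighbor Laplacian divided by $4d$, so that
$$\hat\Lambda(\theta)=\frac1d\sum_{i=1}^d\sin^2(\theta_i/2),\qquad\sum_k|\Lambda_k|=1.$$
Define polynomials $P_i(s,\ell)$ by
$$P_0=1,\qquad P_1=s,\qquad P_{i+1}=sP_i+\ell P_{i-1}.$$
For a gain $g\in(0,1]$, write $\mathcal P_i=P_i(d/dt,g^2\Lambda)$ and $v=\mathcal P_{n-1}x$. Given $A$ and a vector $\eta\in\mathbb R^m$, consider the controller
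$$
\begin{aligned}
\dot z&=Az-g\,\eta\,\Lambda v,\\
u&=-\Big(\mathcal P_n-\frac{d^n}{dt^n}\Big)x-g^2\Lambda v+g\,\eta^Tz.
\end{aligned}\tag{12}
$$
For consensus, $v=x$ and $u=-g^2\Lambda x+g\eta^Tz$. For vehicles, $v=\dot x$ and $u=-g^2\Lambda(x+\dot x)+g\eta^Tz$.

Only derivatives of $x$ of order below $n$ occur on the right of (12), and each is multiplied by a positive power of $\Lambda$. The highest power is $\lceil n/2\rceil\le q$. The blocks $B$ and $F$ are thus local, symmetric and relative. For a constant $C_n$ depending only on $n$,
$$\sum_k\|K_k\|\le\sum_k\|A_k\|+C_n\,g\,(1+\|\eta\|).\tag{13}$$

At a nonzero frequency, put $\ell=g^2\hat\Lambda(\theta)\in(0,1]$ and $\varphi(s)=\eta^T(sI-\hat A(\theta))^{-1}\eta$. Eliminating $z$ gives
$$H=\frac1{P_n+\ell(1+\varphi)P_{n-1}},\qquad\chi=\frac{\det(sI-\hat A)}H.\tag{14}$$

**Lemma 6.3.** *Suppose that $\hat A(\theta)$ is Hurwitz and that $\operatorname{Re}\varphi(s)\ge0$ for $\operatorname{Re}s\ge0$. Then $\hat{\mathcal A}(\theta)$ is Hurwitz.*

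*Suppose also that $|\varphi(j\omega)|\le\ell^{-1/2}$ for $|\omega|\ge\Omega:=\gamma\sqrt\ell$, where $\gamma\ge8$. Then*
$$\hat p(\theta)\le\frac1{2\ell^n\min_{|\omega|\le\Omega}\big(1+\operatorname{Re}\varphi(j\omega)\big)}+\ell^{1/2-n}.\tag{15}$$
*In addition, the transfer function $s^nH-1$ from $w$ to $u$ has an $\mathcal H_2$ norm bounded in terms of $n$ and $\gamma$ alone.*

*Proof.* See Appendix E. The proof uses an energy balance of fluctuation–dissipation type [15]. ∎

*Proof of Theorem 4.1(b).* Take $A=-\operatorname{diag}(\mu)$ and $\eta=(1,\dots,1)^T$. By (13), Assumption 3 holds for a small $g$ that depends only on $n,m,\beta$. We have
$$\varphi(s)=\sum_i\frac1{s+\mu_i},\qquad1+\operatorname{Re}\varphi(j\omega)=\kappa(|\omega|),\qquad|\varphi(j\omega)|\le\frac m{|\omega|}.$$
Lemma 6.3 therefore applies at every nonzero frequency with $\gamma=m+8$. This proves admissibility. Averaging $\|s^nH-1\|_2^2$ over frequencies bounds the control effort, since the zero frequency contributes nothing by (4).

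Since $\sqrt\ell\sim|\theta|$, (15) and (6) give
$$\hat p(\theta)\lesssim\frac1{|\theta|^{2n}\kappa(|\theta|)}.$$
For $s\ge2\pi/L$, the number of points of $\Theta_L$ with $s\le|\theta|<2s$ is $\lesssim Ns^d$. Summing over dyadic shells and using (7) yields $V_N\lesssim S_L(\mu)$. ∎

*Proof of Theorem 3.1, parts 1 and 2.* Since $\kappa\le1+\sum_{\mu_i>0}\mu_i^{-1}$, Theorem 4.1(a) gives
$$V_N\gtrsim\frac{\Phi_0(L)}{1+\sum_{\mu_i>0}\mu_i^{-1}}.\tag{16}$$
For a fixed controller the denominator is constant. Theorem 4.1(b) with $m=0$, applied in each coordinate, supplies the matching static controller. This proves part 1.

Part 2 follows from Theorem 4.1 and Lemma 4.2. The values $\mu_i$ in that lemma are positive and tend to zero, so they lie in $(0,\beta/2]$ for large $L$. ∎

### C. Performance with unlimited memory

We now prove part 3 of Theorem 3.1. No constant in this subsection depends on $m$.

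*Lower bound.* We use a finite propagation speed estimate of the kind introduced by Lieb and Robinson [16]. Let $h_k(t)$ be the impulse response from the first component of $w_0$ to the first component of $x_k$. By (3), (4) and Parseval's identity,
$$V_N\ge\int_0^\infty\Big[\sum_kh_k^2-\frac1N\Big(\sum_kh_k\Big)^2\Big]dt,\qquad\sum_kh_k(t)=\frac{t^{n-1}}{(n-1)!}.\tag{17}$$
The integrand is nonnegative.

The array of $\mathcal A^i$ is supported in $|k|\le iq$, and the norms of its elements sum to at most $(1+\beta)^i$. Expanding $e^{\mathcal At}$ therefore gives
$$\sum_{|k|>Rq}|h_k(t)|\le\sum_{i>R}\frac{((1+\beta)t)^i}{i!}\le e^{-R+e(1+\beta)t}.$$
For $t\ge1$, take $R=Ct$, with $C$ large enough that this is at most $1/(2(n-1)!)$. At least half of $\sum_kh_k(t)$ then comes from a set of at most $C't^d$ sites. By the Cauchy–Schwarz inequality, the integrand in (17) is at least
$$\Big(\frac{t^{n-1}}{(n-1)!}\Big)^2\Big(\frac1{4C't^d}-\frac1N\Big).$$
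With $c=(8C')^{-1/d}$, we obtain
$$V_N\gtrsim\int_1^{cL}t^{r-2}\,dt\sim\Phi_\infty(L).$$

*Upper bound.* It suffices to treat $d_x=1$ and use one copy of the controller per coordinate. In (12), let $\eta=e_1$, the first unit vector. Let $A$ be tridiagonal in the internal index, with diagonal entries $-\epsilon$, superdiagonal entries $8g$ and subdiagonal entries $-8g\Lambda$. Choose $\epsilon=\min_{\Theta_L}\sqrt\ell$. Then $\sum_k\|A_k\|\le17g$, so (13) gives Assumption 3 for a small $g$ independent of $m$ and $L$.

Let $J_m$ be the $m\times m$ matrix with $1$ on the superdiagonal, $-1$ on the subdiagonal and zeros elsewhere. Put $\Omega=8\sqrt\ell$. At each nonzero frequency, $\hat A$ is diagonally similar to $-\epsilon I+\Omega J_m$, and
$$\varphi(s)=e_1^T\big((s+\epsilon)I-\Omega J_m\big)^{-1}e_1.$$
Since $J_m$ is skew-symmetric, $\hat A$ is Hurwitz and $\operatorname{Re}\varphi\ge0$ in the closed right half-plane. Lemma 6.3 gives admissibility.

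Set $\zeta=(s+\epsilon)/\Omega$ and $\xi=(\sqrt{\zeta^2+4}-\zeta)/2$, using the principal square root. The recursion for $P_i(\zeta,1)$ has characteristic roots $1/\xi$ and $-\xi$. Hence
$$\Omega\varphi(s)=\frac{P_{m-1}(\zeta,1)}{P_m(\zeta,1)}=\xi\,\frac{1-(-\xi^2)^m}{1-(-\xi^2)^{m+1}}.$$
For $\operatorname{Re}\zeta>0$, the number $1/\xi=(\sqrt{\zeta^2+4}+\zeta)/2$ has positive real part. The identity $\operatorname{Re}\zeta=(|\xi|^{-2}-1)\operatorname{Re}\xi$ then shows that $|\xi|<1$. Also $\xi\to0$ as $\zeta\to\infty$. It follows that $\Omega\varphi(j\omega)\to\xi$ uniformly in $\omega$ as $m\to\infty$.

If $\theta\in\Theta_L$ and $|\omega|\le\Omega$, then $0<\operatorname{Re}\zeta\le1$ and $|\operatorname{Im}\zeta|\le1$. Thus $\operatorname{Re}(\zeta^2+4)\ge3$, and
$$\operatorname{Re}\xi\ge\frac{\sqrt3-1}2>\frac13.$$
Because $\Theta_L$ is finite, we can choose $m$ so that, at every $\theta\in\Theta_L$,
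$$|\varphi(j\omega)|\le\frac2\Omega\quad\text{for all }\omega,\qquad\operatorname{Re}\varphi(j\omega)\ge\frac1{3\Omega}\quad\text{for }|\omega|\le\Omega.$$
Lemma 6.3 with $\gamma=8$ now gives bounded control effort and $\hat p(\theta)\le13\,\ell^{1/2-n}$. Summing over dyadic shells,
$$V_N\lesssim\int_{1/L}^1s^{-r}\,ds\sim\Phi_\infty(L).$$
This completes the proof of Theorem 3.1. ∎

## VII. Implications and Example

The difference between fixed and tuned controllers already appears within the class studied in [1]. Consider consensus on a ring, with
$$\dot x=-\Lambda x+z+w,\qquad\dot z=-\mu z-\Lambda x,\qquad0<\mu\le1.$$
With $\ell=\sin^2(\theta/2)$, the formula for the $\mathcal H_2$ norm of a second-order system gives
$$\hat p(\theta)=\frac1{2(1+\mu)}\Big(\frac1{\ell+\mu}+\frac\mu\ell\Big),\qquad\|sH-1\|_2^2=\frac\ell2+\frac\ell{2(\ell+\mu)}\le1.$$
We compare the sum of the first term of $\hat p$ with its integral, and use $\sum_{\Theta_L}\ell^{-1}=(N^2-1)/3$ for the second. This gives
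$$V_N=\frac1{2(1+\mu)}\Big(\frac1{\sqrt{\mu(1+\mu)}}+\frac{\mu(N^2-1)}{3N}+O\Big(\frac1{N\mu}\Big)\Big).$$
For each fixed $\mu$, the variance grows linearly in $N$. The choice $\mu=N^{-2/3}$ instead gives
$$V_N=\big(\tfrac23+o(1)\big)N^{1/3},$$
with control effort at most one. Removing the state $z$ would give $V_N=(N^2-1)/(6N)$.

The example is consistent with [1, Thm. 3.1], where the operators are held fixed as the lattice grows. It shows that this restriction is also needed in [1, Sec. VI-E], where the consensus scalings are said to extend to algorithms with bounded control effort.

The improvement requires slow controller dynamics. By (16), a controller of given order can beat the static variance by a large factor $Q$ only if $\hat A(0)$ has a nonzero eigenvalue of modulus $\lesssim1/Q$.

## VIII. Discussion

### A. When memory restores full coherence

For consensus, bounded variance requires $d\ge3$ with any fixed number of states. It becomes possible in $d=2$ if the number of states may grow with the network, and it is impossible in $d=1$. For vehicular formations the corresponding cases are $d\ge5$, $d=4$ and $d\le3$. Within the class considered here, memory therefore cannot make a formation fully coherent in one, two or three dimensions.

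### B. Open problems

We have not tracked how the constants depend on $m$, $q$ and $\beta$. In particular, for $r\in\{0,1,2\}$ we do not determine how fast $m$ must grow with $L$ to reach the order $\Phi_\infty$.

The results concern spatially invariant controllers with noiseless measurements. Spatially varying gains are known to change coherence scalings in some platoon models [17], and measurement noise may limit the usefulness of slow controller poles. The optimal tradeoff between memory and coherence in those settings is left open.

## Appendix

### A. Proof of Lemma 4.2

If $m=0$, then $\kappa=1$ and the claim is immediate. Let $m\ge1$. By (6),
$$S_L(\mu)\gtrsim\int_{1/L}^1s^{-r}\,ds\sim\Phi_\infty(L).\tag{18}$$
For $r<0$, the bound $\kappa\ge1$ gives the matching upper bound. For $r\ge3$, the choice $\mu_i=1/L$ gives $\kappa(s)\ge1/(2Ls^2)$ on $[1/L,1]$, and hence $S_L\lesssim L^{r-1}$.

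It remains to treat $r\in\{0,1,2\}$. The function $\mu\mapsto\mu/(s^2+\mu^2)$ increases up to $\mu=s$ and then decreases. Projecting each $\mu_i$ onto $[1/L,1]$ therefore cannot increase $S_L$, and we may assume
$$1=:\mu_0\ge\mu_1\ge\dots\ge\mu_m\ge1/L.$$
On $[1/L,\mu_m]$ we have $\kappa\sim1/\mu_m$. On $[a,b]=[\mu_i,\mu_{i-1}]$ we have $\kappa(s)\sim a/s^2+1/b$, and
$$\int_a^b\frac{s^{-r-1}\,ds}{a/s^2+1/b}=\begin{cases}\frac b2\log\frac ba,&r=0,\\[2pt]\sqrt{b/a}\,\big(\frac\pi2-2\arctan\sqrt{a/b}\big),&r=1,\\[2pt]\frac1{2a}\log\frac ba,&r=2.\end{cases}$$
We add these contributions. By (18), additive terms of size $O(1)$ for $r=1$ and $O(L)$ for $r=2$ can be absorbed. The result is
$$S_L(\mu)\sim\begin{cases}\sum_{i=1}^m\mu_{i-1}\log(\mu_{i-1}/\mu_i)+\mu_m\log(L\mu_m),&r=0,\\[2pt]\sum_{i=1}^m\sqrt{\mu_{i-1}/\mu_i}+L\mu_m,&r=1,\\[2pt]\sum_{i=1}^m\mu_i^{-1}\log(\mu_{i-1}/\mu_i)+L^2\mu_m,&r=2.\end{cases}\tag{19}$$
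Substituting the values in the lemma gives the upper bounds.

For the lower bound with $r=1$, let $W$ be the right side of (19). Then
$$L=L\mu_m\prod_{i=1}^m\frac{\mu_{i-1}}{\mu_i}\le W^{2m+1}.$$

For the other two cases, suppose that $W\ge1$ and that positive numbers $t_i$ satisfy $t_i^{-1}\log(t_{i+1}/t_i)\le W$. The numbers $Y_i=2Wt_i$ then satisfy $Y_{i+1}\le Y_ie^{Y_i/2}\le e^{Y_i}$. Hence
$$t_i\le\exp^{(i)}(2Wt_0).\tag{20}$$

For $r=0$, take $t_i=1/\mu_i$ for $0\le i\le m$ and $t_{m+1}=L$. Let $W$ be the larger of $1$ and the right side of (19). Since $t_0=1$, (20) gives $2W\ge\log^{(m+1)}L$.

For $r=2$, take $t_i=L\mu_{m-i}$ for $0\le i\le m$. Let $W$ be the right side of (19) divided by $L$. Then $1\le t_0\le W$ and $t_m=L$, so (20) gives $2W^2\ge\log^{(m)}L$. ∎

### B. Proof of Lemma 5.1

We use two classical results, both found in [18].

- *Vesentini's theorem:* the logarithm of the spectral radius of a holomorphic matrix function is subharmonic.
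- *The Phragmén–Lindelöf principle:* if a continuous function on a closed strip is bounded above, subharmonic inside and nonpositive on both edges, then it is nonpositive throughout.

Let $\sigma(\theta)=\max_i\operatorname{Re}\lambda_i(\theta)$. This function is continuous. Vesentini's theorem, applied to $e^{\hat{\mathcal A}(\theta)}$, shows that it is subharmonic on every complex line. For $|\operatorname{Im}\theta|\le1$,
$$\sigma(\theta)\le\|\hat{\mathcal A}(\theta)\|\le C_0:=(1+\beta)e^{dq}.$$

*Step 1: Filling in one real coordinate.* Fix all coordinates of $\theta$ but one at real values, and call the remaining coordinate $\zeta$. For a number $a\ge0$, put $X(\zeta)=\hat{\mathcal A}(\theta)-aI$ and $f(\zeta)=\sigma(\theta)-a$. Suppose that $f<0$ on $\Gamma=\frac{2\pi}L\mathbb Z\setminus2\pi\mathbb Z$. We claim that $f<C_2/L$ on $\mathbb R$, for a constant $C_2$ independent of $a$ and of the fixed coordinates.

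For real $\zeta$, the function $\det(X\otimes I+I\otimes\overline X)$ is a trigonometric polynomial of degree at most $\nu^2q$. It is nonzero on $\Gamma$, where $X$ is Hurwitz, and it vanishes wherever $f=0$. Thus $f$ has at most $2\nu^2q$ zeros per period.

Every real point lies within $2\pi/L$ of $\Gamma$. By the intermediate value theorem, every real point with $f\ge0$ lies within $2\pi/L$ of a zero of $f$. The measure of $\{f\ge0\}$ per period is therefore at most $\delta=8\pi\nu^2q/L$. We take $L$ large enough that $4\delta<1$.

Let $b=\max_{\mathbb R}f$, and assume $b>0$, since otherwise there is nothing to prove. Define the Poisson integral
$$U(x+jy)=\frac1{2\pi}\int_{-\pi}^\pi\frac{\sinh|y|}{\cosh y-\cos(x-t)}\max\{f(t),0\}\,dt.$$
For $0<|y|\le1$, the kernel, including the factor $1/(2\pi)$, is at most $1/|y|$. It also has integral one, so $0\le U\le b\min\{1,\delta/|y|\}$. Apply the Phragmén–Lindelöf principle to $f-U-C_0|y|$ on each half of the strip $|y|\le1$. This gives
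$$f(x+jy)\le b\min\{1,\delta/|y|\}+C_0|y|.$$

Now average over the circle of radius $4\delta$ centered at a real maximizer of $f$. On two thirds of this circle, $|y|\ge2\delta$. The sub-mean-value inequality yields $b\le\frac23b+4C_0\delta$. Thus $b\le12C_0\delta$, which proves the claim.

*Step 2: All real frequencies.* Stability gives $\sigma<0$ on $\Gamma^d$. Applying Step 1 successively with $a=(i-1)C_2/L$ shows that $\sigma<iC_2/L$ on $\mathbb R^i\times\Gamma^{d-i}$. In particular, $\sigma<dC_2/L$ on $\mathbb R^d$.

*Step 3: Complex frequencies.* Let $\theta,\vartheta\in\mathbb R^d$ with $|\vartheta|=1$. The function
$$\sigma(\theta+\zeta\vartheta)-dC_2/L-C_0\operatorname{Im}\zeta$$
is subharmonic and bounded above on $0\le\operatorname{Im}\zeta\le1$. It is nonpositive on both edges, and hence throughout. The lemma follows with $C_1=\max\{C_0,dC_2\}$. ∎

### C. Proof of Lemma 5.2

Put $\varrho=\rho/(2C_1)\le1/2$. First consider a one-variable trigonometric polynomial $\tau$ of degree at most $D$ with no zero in the complex disc $|t|\le\varrho$. Write
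$$\tau(t)=c\,e^{-jDt}\prod_l(e^{jt}-\xi_l),$$
with at most $2D$ factors. Each root satisfies $|1-\xi_l|\ge\varrho/2$, since otherwise $|\log\xi_l|<\varrho$ and $\tau$ would have a zero in the disc. On the disc, $|e^{jt}-1|\le2\varrho$, so $|e^{jt}-\xi_l|\le5|1-\xi_l|$. Therefore
$$|\tau(t)|\le(25e)^D|\tau(0)|.$$

Now let $s\in[\rho,2\rho]$. On the polydisc $|\theta|\le\varrho$, Lemma 5.1 gives $\operatorname{Re}\lambda_i(\theta)\le3\rho/4$. Thus $\chi(s,\cdot)$ has no zero there. Applying the one-variable bound in each coordinate in turn gives
$$|\chi(s,\theta)|\le(25e)^{dD}|\chi(s,0)|\lesssim\prod_i\big(\rho+|\lambda_i(0)|\big).$$
Taking $s=\rho$ proves (8).

Schwarz's lemma, applied to $\chi(s,\cdot)-\chi(s,0)$ on complex lines through the origin, gives (9) for $\zeta=s\in[\rho,2\rho]$. On polynomials of degree at most $\nu$, the maximum norms over $[1,2]$ and over the closed unit disc are equivalent. Applying this to $t\mapsto\chi(\rho t,\theta)-\chi(\rho t,0)$ proves (9) for $|\zeta|\le\rho$. ∎

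### D. Proof of Lemma 6.2

Let $d=1$, and put $R'=\lfloor R/(2D+1)\rfloor\ge R/(4D+2)$. For each $t\in\{0,\dots,R'-1\}$, consider the nodes
$$\theta_{t,l}=\frac{2\pi}L(R+t+lR'),\qquad l=0,\dots,2D.$$
These form $R'$ disjoint subsets of $Q_R$. For fixed $t$, the points $e^{j\theta_{t,l}}$ are at mutual distance at least $4R'/L$, and at distance at most $4\pi R/L$ from $1$. Their Lagrange interpolation weights at $1$ are therefore bounded in terms of $D$.

Since $e^{jD\theta}\tau(\theta)$ is a polynomial of degree at most $2D$ in $e^{j\theta}$, it follows that
$$|\tau(0)|^2\lesssim\sum_l|\tau(\theta_{t,l})|^2.$$
Summing over $t$ proves the case $d=1$. Applying that case in each coordinate proves the general statement. ∎

### E. Proof of Lemma 6.3

With $J_n$ defined as in Section VI-C, let
$$M(s)=sI-\sqrt\ell\,J_n+\ell(1+\varphi(s))e_ne_n^T.$$
The recursion for tridiagonal determinants gives
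$$\det M=P_n+\ell(1+\varphi)P_{n-1}=1/H.$$

*Stability.* Suppose that $M(s)\xi=0$ with $\operatorname{Re}s\ge0$. Then
$$0=\operatorname{Re}(\xi^*M\xi)\ge\ell|\xi_n|^2,$$
so $\xi_n=0$. Reading the rows of $M\xi=0$ from the last upward gives $\xi=0$. By (14), $\chi$ has no zero in the closed right half-plane.

*Energy balance.* Let $G=M^{-1}$. Cramer's rule gives $|G_{n1}|=\ell^{(n-1)/2}|H|$. On the imaginary axis, the $(1,1)$ entry of $G+G^*=G^*(M+M^*)G$ therefore reads
$$\operatorname{Re}G_{11}=\ell^n(1+\operatorname{Re}\varphi)|H|^2.$$
The function $G_{11}$ is stable and equals $s^{-1}+O(s^{-2})$ at infinity. Integration around a large right half-disc gives $\frac1{2\pi}\int\operatorname{Re}G_{11}(j\omega)\,d\omega=\frac12$. Hence
$$\frac1{2\pi}\int_{-\infty}^\infty\big(1+\operatorname{Re}\varphi(j\omega)\big)|H(j\omega)|^2\,d\omega=\frac1{2\ell^n}.\tag{21}$$

*Variance.* By (21), the frequencies $|\omega|\le\Omega$ contribute at most the first term in (15). For $|\omega|\ge\Omega$,
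$$\|M(j\omega)-j\omega I\|\le2\sqrt\ell+\ell+\sqrt\ell\le4\sqrt\ell\le|\omega|/2.\tag{22}$$
Thus $|H(j\omega)|\le(2/|\omega|)^n$ there. These frequencies contribute at most
$$\frac2{\pi(2n-1)}\Big(\frac2\Omega\Big)^{2n-1}\le\ell^{1/2-n},$$
which proves (15).

*Control effort.* Equation (21) also gives $\|H\|_2^2\le1/(2\ell^n)$. The frequencies $|\omega|\le\Omega$ therefore contribute at most
$$2\Omega^{2n}\|H\|_2^2+\frac{2\Omega}\pi\le\gamma^{2n}+\gamma$$
to $\|s^nH-1\|_2^2$. For $|\omega|\ge\Omega$, (22) gives
$$|\det M(j\omega)-(j\omega)^n|\le(|\omega|+4\sqrt\ell)^n-|\omega|^n\le C\sqrt\ell\,|\omega|^{n-1},$$
where $C$ depends only on $n$. Hence $|(j\omega)^nH-1|\le2^nC\sqrt\ell/|\omega|$. Since $8\sqrt\ell\le\Omega$ and $\ell\le1$, the integral of its square over $|\omega|\ge\Omega$ is bounded in terms of $n$. ∎
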